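# Ergodic measures on stationary Bratteli diagrams with countably many vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezuglyi, Kwiatkowski, Medynets and Solomyak described the ergodic measures of a finite stationary Bratteli diagram by eigenvectors of its incidence matrix. We extend their theorem to countable matrices, without assuming irreducibility, aperiodicity or recurrence. For every such matrix we classify the ergodic measures that are carried by recurrent paths and are positive and finite on some cylinder. Under a condition on path lengths, whose logarithmic threshold is sharp, the ergodic probability measures correspond exactly to the extreme summable eigenvectors of powers of the matrix. For diagrams of constant length we obtain a structure theorem, and necessary and sufficient conditions for existence and uniqueness, with no further hypothesis. We also show that positive recurrence does not imply uniqueness, contrary to a statement in the literature.

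## 1. Setting and results

### 1.1 Setting

Let $V$ be finite or countable. Let $A$ be a $V\times V$ matrix of nonnegative integers with no zero row and with all column sums finite and nonzero. Let $L\le\infty$ be the supremum of the column sums. Draw $A(u,v)$ edges from $u$ to $v$.

The space $X$ of infinite paths in this graph is the path space of the stationary generalized Bratteli diagram with incidence matrix $F=A^T$. For finite $V$, the root vertex used in [BKMS] affects only the normalization of measures.

We write $x_n$ for the vertex visited by $x\in X$ at time $n\ge0$, and $x|n$ for the initial segment of length $n$. The shift $\sigma$ deletes the first edge. A finite path $\alpha$ has length $|\alpha|\ge0$, initial vertex $s(\alpha)$, final vertex $r(\alpha)$ and cylinder $[\alpha]$.

Two paths are *tail equivalent* if their $n$th edges agree for all large $n$. "Invariant" and "ergodic" refer to this relation. Thus a Borel measure $\mu$ is invariant if $\mu(\alpha Z)=\mu(\beta Z)$ whenever $|\alpha|=|\beta|$, $r(\alpha)=r(\beta)$, and $Z\subset[r(\alpha)]$ is Borel. Atoms are allowed.

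Call $\mu$ *locally finite* if it is finite on all cylinders. The formula $\mu[\alpha]=p_{|\alpha|}(r(\alpha))$ identifies locally finite invariant measures with sequences
$$p_n\in[0,\infty)^V,\qquad p_n=Ap_{n+1}\quad(n\ge0).$$
The total mass is $\|p_0\|_1$.

For $\lambda>0$ define the convex cone
$$\mathcal E_\lambda=\{\xi\in[0,\infty)^V:\ A^d\xi=\lambda^d\xi\text{ for some }d\ge1\}.$$
A nonzero $\xi\in\mathcal E_\lambda$ determines $\lambda$. It also determines an invariant measure $\mu_\xi$, by
$$p_n=\lambda^{-m}A^{m-n}\xi\qquad(m\ge n,\ d\mid m).$$
These vectors are finite because every vertex has an incoming edge. We call $\xi$ *extreme* if it spans an extreme ray of $\mathcal E_\lambda$.

### 1.2 Previous results

For finite $V$, after telescoping, [BKMS, Theorems 3.8 and 4.3] shows two things. The ergodic probability measures are the $\mu_\xi$ for the extreme eigenvectors $\xi$, and these correspond to the distinguished classes. The other classes give the infinite ergodic measures that are positive and finite on some cylinder. Nonstationary diagrams with boundedly many vertices per level are treated in [BKMS2] and by Fisher and Talet [FT].

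For infinite $V$, the best results I know are the following.

* An irreducible, aperiodic, recurrent matrix gives an invariant measure through its Perron eigenvector [BJ].
* For a positive recurrent matrix with summable Perron eigenvector, [BJKS, Section 7], as restated in [BKK, Section 2], asserts that this is the only invariant probability measure positive on cylinders. Example 1 below contradicts that statement.
* The ergodic probability measures are known for particular families, such as chains of odometers [BKK] and certain triangular matrices [BKKW].
* Criteria for finiteness of measure extensions are given in [BJKRS]. Barsky and Bezuglyi [BB] give sufficient conditions for nonexistence of invariant probability measures, including a spectral condition for symmetric matrices.

### 1.3 New results

A path is *recurrent* if it visits some vertex infinitely often, and *escaping* otherwise. Each ergodic measure is carried by one of these two types of path.

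A *class* is a strongly connected component containing a cycle. For each class $C$, let $d_C$ be its period, fix $o_C\in C$, and let $\Omega_C$ be the set of first-return loops at $o_C$. The class is *recurrent* if
$$\sum_{\omega\in\Omega_C}\rho_C^{-|\omega|}=1\quad\text{for some }\rho_C\in(0,\infty).$$
This is recurrence in the sense of Vere-Jones [VJ]. It does not depend on $o_C$, and $\rho_C$ is the Perron value of $C$.

Let $\mathcal H_C$ be the set of finite paths that meet $o_C$ exactly once, at their final vertex. For recurrent $C$ put
$$\xi_C(v)=\sum_{\gamma\in\mathcal H_C,\ s(\gamma)=v}\rho_C^{-|\gamma|}\in[0,\infty].$$
Call a recurrent class *distinguished* if $\sum_v\xi_C(v)<\infty$.

**Theorem A.** *Each recurrent class $C$ has $d_C$ mutually singular ergodic invariant measures $\mu_{C,j}$, called its Perron measures, whose sum gives $[\alpha]$ the mass $\rho_C^{-|\alpha|}\xi_C(r(\alpha))$. Up to scalars, the Perron measures are exactly the ergodic invariant measures that are carried by recurrent paths and are positive and finite on some cylinder. The measure $\mu_{C,j}$ is finite if and only if $C$ is distinguished.*

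For finite $V$, Theorem A gives both theorems of [BKMS] quoted above; see the end of Section 3.

To treat escaping paths, fix $d\ge1$. Let $\ell_n^d(x)$ be the least $\ell\le n$ with the following property: for some $0\le a\le\ell$, there are two paths from $x_{n-a}$ to $x_n$ whose lengths are at most $\ell$ and differ by $d$. Put $\ell^d_n(x)=\infty$ if there is no such $\ell$.

Call $x$ *$d$-elastic* if at least one of the following holds:

* **(E1)** $A^d(x_n,x_n)>0$ for infinitely many $n$.
* **(E2)** $L<\infty$, and $\sum_nK^{-\ell_n^d(x)}=\infty$ for some $K>L$.

Let $S\mu$ be the measure with vectors $(p_{n+1})_{n\ge0}$.

**Theorem B.** *Let $\mu$ be locally finite, invariant and ergodic, and let $d\ge1$. Either $\mu=\mu_\xi$ for an eigenvector $\xi$ of $A^d$, or $S^d\mu\perp\mu$. In the second case almost every path fails (E1). If $\mu$ is also finite, almost every path fails (E2).*

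Call $\mu$ a *pulse* if the second case holds for every $d$.

**Theorem C.** *Suppose that every path is $d$-elastic for some $d$, which may depend on the path.*

1. *The map $\xi\mapsto\mu_\xi$ is a bijection from the extreme vectors of the cones $\mathcal E_\lambda$, $\lambda>0$, with $\|\xi\|_1=1$ onto the ergodic invariant probability measures.*
2. *If one $d$ works for all paths, $\mathcal E_\lambda$ may be replaced by $\{\xi\ge0:A^d\xi=\lambda^d\xi\}$.*
3. *An invariant probability measure exists if and only if $A$ has a nonnegative summable eigenvector.*

The hypothesis holds in each of the following cases:

* $V$ is finite.
* $A$ has positive diagonal ($d=1$), or a symmetric zero pattern ($d=2$).
* $V\subset\mathbb Z$, $A$ is banded, $2\le L<\infty$, and each $v$ lies on closed paths of two consecutive lengths at most $c\log_L(2+|v|)+O(1)$, where $0<c<1$. Here take $K=L^{1/c}$.
* $V=\mathbb Z$, $L<\infty$, and $A(i,j)>0$ exactly when $j-i\in\{1,2\}$. This graph has no cycles at all.

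Theorem C becomes false if "$K>L$" is replaced by "$K>L-\varepsilon$", for any $L\ge2$ and $\varepsilon>0$ (Example 2).

The next theorem needs no elasticity. Call a measure *clocked* if there is $t:V\to\mathbb Z$ such that almost every path satisfies $t(x_n)=n$ for all large $n$.

Let $h_n(v)$ be the number of paths of length $n$ ending at $v$. Consider the following condition.

**(∗)** *There are $\delta>0$ and pairwise disjoint finite sets $W_0,W_1,\ldots\subset V$ with this property. For each $n$ there is $w_n\in W_n$ such that at least $\delta h_n(w_n)$ of the paths of length $n$ ending at $w_n$ lie in $W_j$ at time $j$ for all $j\le n$.*

**Theorem D.** *Suppose that $\eta A=\theta\eta$ for some bounded, strictly positive vector $\eta$. This includes the case of constant length, where all column sums of $A$ equal $L$.*

1. *Every ergodic invariant probability measure is either a normalized Perron measure or clocked.*
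2. *An invariant probability measure exists if and only if there is a distinguished class or (∗) holds.*
3. *There is exactly one invariant probability measure if and only if (∗) fails, there is exactly one distinguished class, and its period is $1$.*
4. *In constant length, the distinguished classes are the positive recurrent classes of the stochastic matrix $A^T/L$.*

**Corollary E.** *Let $A$ be symmetric and irreducible. An invariant probability measure exists if and only if $A$ has a nonnegative summable eigenvector. In that case there is exactly one ergodic invariant probability measure, or exactly two if the graph is bipartite. If $L=\infty$, there is none.*

This replaces the sufficient spectral condition of [BB] by an exact criterion. Its last sentence covers the tridiagonal matrix with diagonal $2,3,4,\ldots$ that was asked about in [BJKS] and settled in [BB].

I do not list all pulses of an arbitrary matrix. Example 3 shows that doing so would include listing the ergodic measures of every ordinary Bratteli diagram.

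### 1.4 Sources of the methods

The proof of Theorem A uses exchangeability of excursions, as in Diaconis and Freedman [DF].

The sequences $(p_n)$ are space-time harmonic functions. Separation of variables for minimal space-time harmonic functions, under uniform conditions such as $A^d\ge I$, is classical [LS, Mo]; see also [Ke] and, for random walks, [DGP]. In that special case Theorem C follows from the classical argument.

In constant length, invariant probability measures correspond to entrance laws of a Markov chain. Nonstationary entrance laws were studied by Cox [Co].

The main new arguments are the last-exit estimate (4), which gives the sharp condition (E2), and the construction of the clock in Section 5.

## 2. Preliminaries

We use the following standard facts about countable Borel equivalence relations (see [KM]).

* Two $\sigma$-finite ergodic invariant measures are proportional or mutually singular.
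* An invariant measure dominated by a $\sigma$-finite ergodic one is a multiple of it.
* Ergodicity passes to the restriction to a set of positive measure.
* Every invariant probability measure is an integral of ergodic ones.

An ergodic measure with $0<\mu[\alpha]<\infty$ is $\sigma$-finite, since the saturation of $[\alpha]$ is conull.

We also use martingale differentiation [Du, Section 4.3]. If $\nu,\nu'$ are finite on cylinders and $\nu'\perp\nu$, then
$$\frac{\nu'[x|n]}{\nu[x|n]}\longrightarrow0\qquad\text{for }\nu\text{-a.e. }x. \tag{1}$$

For any invariant $\mu$, define $S\mu(Z)=\mu(eZ)$ for Borel $Z\subset[v]$, where $e$ is any edge ending at $v$. This measure is invariant and agrees with the earlier definition. Moreover,
$$\sigma_*\mu=h_1(x_0)\,S\mu .$$
Hence $S\mu$ and $\sigma_*\mu$ have the same null sets, and $S\mu(X)\le\mu(X)$. Preimages of invariant sets under $\sigma$ are invariant, so $S$ preserves ergodicity. The relation $p_n=Ap_{n+1}$ shows that $S$ is injective on locally finite measures.

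Finally, adding an edge at the beginning of a path gives
$$h_n(v)\le h_{n+1}(v)\le L\,h_n(v). \tag{2}$$

## 3. Proof of Theorem A

**Construction.** Fix a recurrent class $C$, and write $o,\rho,d,\Omega,\mathcal H$ for its data. Identify $\Omega^{\mathbb N}$ with the set of paths that start at $o$ and return infinitely often. Let $P$ be the product measure in which a loop $\omega$ has probability $\rho^{-|\omega|}$.

Every path that visits $o$ infinitely often is uniquely of the form $\gamma y$, with $\gamma\in\mathcal H$ and $y\in\Omega^{\mathbb N}$. Define a measure $\mu_C$ on these paths by
$$\mu_C(\gamma Z)=\rho^{-|\gamma|}P(Z).$$
The same formula holds for every finite path ending at $o$, because such a path is an element of $\mathcal H$ followed by loops. Decomposing according to the first visit to $o$, we get
$$\mu_C(\alpha Z)=\rho^{-|\alpha|}\mu_C(Z)$$
for every finite path $\alpha$ and every Borel $Z\subset[r(\alpha)]$. Thus $\mu_C$ is invariant and $S\mu_C=\rho^{-1}\mu_C$. Since $\mu_C[v]=\xi_C(v)$, it has the stated cylinder values, and $A\xi_C=\rho\xi_C$.

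All visits of a path to $o$ occur at times congruent modulo $d$. Let $\mu_{C,j}$ be the restriction of $\mu_C$ to the invariant set where this residue is $j$. It is positive and finite on the cylinder of any path of length $j$ ending at $o$.

**Finiteness.** We have $S\mu_{C,j}=\rho^{-1}\mu_{C,j-1}$, with indices modulo $d$. So if one $\mu_{C,j}$ is finite, all are. This happens exactly when $\mu_C(X)=\sum_v\xi_C(v)$ is finite.

**Ergodicity.** Let $E$ be an invariant Borel set and let $\beta$ end at $o$. The set $\{y\in\Omega^{\mathbb N}:\beta y\in E\}$ depends only on $n=|\beta|$, and it is invariant under finite permutations of the loops. By the Hewitt–Savage law, its $P$-measure $\epsilon(n)$ is $0$ or $1$. Also
$$\epsilon(n)=\sum_{\omega\in\Omega}\rho^{-|\omega|}\epsilon(n+|\omega|).$$
Hence $\epsilon(n)=\epsilon(n+|\omega|)$ for every $\omega$. The semigroup generated by the loop lengths contains all large multiples of $d$, so $\epsilon(n)$ depends only on $n$ modulo $d$. Therefore each $\mu_{C,j}$ is ergodic.

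**Completeness.** Let $\mu$ be ergodic and carried by recurrent paths, with $0<\mu[\alpha]<\infty$. By ergodicity, some vertex $o$ is visited infinitely often by almost every path. Extending $\alpha$, we may assume that it ends at $o$.

Let $\Omega$ be the set of first-return loops at $o$, and put $P(Z)=\mu(\alpha Z)/\mu[\alpha]$ on $\Omega^{\mathbb N}$. The tail relation on $\Omega^{\mathbb N}$ is generated by exchanges of initial words of loops having equal total length. The measure $P$ is invariant and ergodic for this relation. In particular, $P[\beta]=\phi(|\beta|)$ for words $\beta$ of loops, where $\phi$ is a function on the semigroup of their lengths.

For $\omega\in\Omega$ put $P_\omega(Z)=P(\omega Z)$. This measure is invariant, and
$$P_\omega[\beta]=P[\omega\beta]=P[\beta\omega]\le P[\beta].$$
Thus $P_\omega\le P$, and ergodicity gives $P_\omega=\phi(|\omega|)P$. It follows that $\phi(i+j)=\phi(i)\phi(j)$.

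Some $j>0$ has $\phi(j)>0$, and $\phi(i)^j=\phi(ij)=\phi(j)^i$. Hence $\phi(i)=\lambda^{-i}$ for some $\lambda\in(0,\infty)$. So $P$ is a product measure and $\sum_\omega\lambda^{-|\omega|}=1$. The class $C$ of $o$ is therefore recurrent, with $\rho_C=\lambda$.

Every loop has positive probability, so almost every path visits $o_C$ infinitely often. We may thus run the argument with $o=o_C$. Then $\mu$ and $\mu_{C,j}$, for $j\equiv|\alpha|\pmod{d_C}$, have proportional nonzero restrictions to $[\alpha]$. Both are ergodic, so they are proportional. ∎

**The finite case.** Suppose $V$ is finite. Then all paths and all classes are recurrent. The vector $\xi_C$ is finite and positive on $C$, because $\xi_C(o_C)=1$ and $A\xi_C=\rho_C\xi_C$.

Let $A_U$ be the restriction of $A$ to the vertices outside $C$ that have access to $C$. Splitting paths at their first entrance into $C$ shows that $C$ is distinguished exactly when $\sum_n\rho_C^{-n}A_U^n$ converges. This means that $\rho_B<\rho_C$ for every other class $B$ with access to $C$, which is the definition in [BKMS].

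## 4. Proofs of Theorems B and C

### Proof of Theorem B

The measures $\mu$ and $S^d\mu$ are ergodic, so they are proportional or singular. If $S^d\mu=\lambda^{-d}\mu$, then $p_{n+d}=\lambda^{-d}p_n$ for all $n$. Hence $A^dp_0=\lambda^dp_0$ and $\mu=\mu_{p_0}$.

Now suppose $S^d\mu\perp\mu$. We claim that
$$\frac{p_{n+d}(x_n)}{p_n(x_n)}\to0,\qquad \frac{p_{n-d}(x_n)}{p_n(x_n)}\to0\qquad\mu\text{-a.e.} \tag{3}$$
The first limit is (1). Interchanging the two measures in (1) gives $p_n(y_n)/p_{n+d}(y_n)\to0$ for $S^d\mu$-a.e. $y$. The measures $S^d\mu$ and $\sigma^d_*\mu$ have the same null sets, so we may substitute $y=\sigma^dx$. This gives the second limit.

Since $p_{n-d}(v)\ge A^d(v,v)p_n(v)$, the integer $A^d(x_n,x_n)$ is eventually zero. So (E1) fails almost everywhere.

For (E2), assume that $\mu$ is a probability measure and $L<\infty$. Put
$$\Gamma=\{(n,v):\ n\ge d,\ \ p_n(v)>\max(p_{n-d}(v),p_{n+d}(v))\}.$$
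The points $(n,v)$ and $(n+d,v)$ cannot both lie in $\Gamma$. By (3), the last exit time
$$\tau(x)=\sup\{n\ge0:(n,x_n)\notin\Gamma\}$$
is finite almost everywhere. We shall prove that, for $n\ge\ell$,
$$\mu(\ell_n^d\le\ell,\ \tau\le n)\le(\ell+1)L^\ell\,\mu(n-\ell\le\tau\le n). \tag{4}$$

Fix $n\ge\ell$ and $w\in V$. Call a vertex $u$ *good* if there are paths from $u$ to $w$ of lengths $b$ and $b+d$, for some $0\le b\le\ell-d$. There are finitely many good vertices. Among the paths of length $n$ ending at $w$, define two sets:

* $\mathcal P_1$ consists of those that visit a good vertex at some time in $[n-\ell,n]$.
* $\mathcal P_2$ consists of those with $(m,x_m)\notin\Gamma$ for some $m\in[n-\ell,n]$.

We claim that $|\mathcal P_1|\le(\ell+1)L^\ell|\mathcal P_2|$. This is trivial if no vertex is good. Otherwise let $H$ be the maximum of $h_{n-\ell}(u)$ over good $u$.

At most $L^a$ paths of length $a$ end at $w$. By (2), $h_{n-a}(u)\le L^{\ell-a}H$ for good $u$ and $0\le a\le\ell$. Summing over $a$ gives
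$$|\mathcal P_1|\le(\ell+1)L^\ell H.$$

Next take a good $u$ attaining $H$, with lengths $b$ and $b+d$. For at least one $b'\in\{b,b+d\}$, the point $(n-b',u)$ lies outside $\Gamma$. Follow any path of length $n-b'$ ending at $u$ by a fixed path of length $b'$ from $u$ to $w$. This shows that
$$|\mathcal P_2|\ge h_{n-b'}(u)\ge H,$$
and the claim follows.

The event $\{\tau\le n\}$ depends only on $\sigma^nx$. By invariance, its intersections with the cylinders of length $n$ ending at $w$ all have the same measure. Multiplying the claim by this measure and summing over $w$ proves (4).

Each value of $\tau$ lies in at most $\ell+1$ of the intervals $[n-\ell,n]$. So for $K>L$, (4) gives
$$\int\sum_{n\ge\tau(x)}K^{-\ell_n^d(x)}\,d\mu(x)\le\sum_{\ell\ge0}(\ell+1)^2(L/K)^\ell<\infty .$$
Thus $\sum_nK^{-\ell_n^d(x)}$ converges almost everywhere. Taking a sequence $K\downarrow L$ shows that (E2) fails almost everywhere. ∎

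### Proof of Theorem C

Let $\mu$ be an ergodic invariant probability measure. If it were a pulse, Theorem B would show that almost every path fails to be $d$-elastic for every $d$. Hence $\mu=\mu_\xi$, where $\xi=p_0\in\mathcal E_\lambda$ for some $\lambda$.

If $\zeta\in\mathcal E_\lambda$ and $\zeta\le\xi$, then $\mu_\zeta\le\mu_\xi$. By ergodicity, $\zeta$ is a multiple of $\xi$. So $\xi$ is extreme. The map $\xi\mapsto\mu_\xi$ is injective because $\xi=p_0$.

Conversely, let $\xi\in\mathcal E_\lambda$ be extreme with $\|\xi\|_1=1$. By the first paragraph, the ergodic decomposition of $\mu_\xi$ has the form
$$\mu_\xi=\int\mu_\zeta\,d\pi(\zeta),\qquad\zeta\in\mathcal E_{\lambda(\zeta)},\quad\|\zeta\|_1=1.$$
The quantities $\lambda^{m!}\|p_{m!}\|_1$ and $\lambda^{-m!}\|A^{m!}p_0\|_1$ are nonnegative and commute with integration of measures. For $\mu_\xi$, both equal $1$ for large $m$. For each $\mu_\zeta$, they eventually equal $(\lambda/\lambda(\zeta))^{m!}$ and $(\lambda(\zeta)/\lambda)^{m!}$ respectively. Fatou's lemma, applied to each, gives $\lambda(\zeta)=\lambda$ for $\pi$-a.e. $\zeta$.

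Fix $k$, and let $B$ be a Borel set of vectors satisfying $A^k\zeta=\lambda^k\zeta$. Then $\int_B\zeta\,d\pi$ lies in $\mathcal E_\lambda$ and is at most $\xi$. By extremality it equals $\pi(B)\xi$. Since $k$ and $B$ are arbitrary, $\zeta=\xi$ almost everywhere. So $\mu_\xi$ is ergodic, which proves part 1.

If one $d$ works for all paths, Theorem B shows that every ergodic probability measure comes from an eigenvector of $A^d$. The same proof, with $k=d$, gives part 2.

For part 3, a nonnegative summable eigenvector $\xi$ gives the finite measure $\mu_\xi$. Its eigenvalue is positive because $A$ has no zero column. Conversely, if an invariant probability measure exists, then an ergodic one exists. It satisfies $p_d=\lambda^{-d}p_0$ for some $d$ and $\lambda$. Then $\sum_{j=1}^d\lambda^jp_j$ is an eigenvector of $A$, and it is summable because $\|p_j\|_1\le1$. ∎

## 5. Proofs of Theorem D and Corollary E

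A clocked ergodic measure is a pulse, since $S^d\mu$ is carried by the paths with $t(x_n)=n+d$ for large $n$. The following lemma holds for every $A$.

**Lemma.** *A clocked ergodic invariant probability measure exists if and only if (∗) holds. In that case there are infinitely many.*

*Proof.* Given sets $W_j$, let $b_n(w)$ count the paths of length $n$ ending at $w$ that lie in $W_j$ at time $j$ for all $j\le n$.

Let $\mu$ be clocked by $t$. The normalized measures $S^k\mu$ are clocked, ergodic and distinct, which proves the last sentence.

Choose finite sets $W_n\subset t^{-1}(n)$ with $\mu(x_n\in t^{-1}(n)\setminus W_n)<2^{-n}$. By Borel–Cantelli, almost every path has $x_n\in W_n$ for all large $n$. For a suitable $N$, replace $\mu$ by the normalization of $S^N\mu$, and $W_n$ by $W_{n+N}$. Then
$$\delta:=\mu(x_n\in W_n\text{ for all }n)>0.$$
We have $\sum_{w\in W_n}b_n(w)p_n(w)\ge\delta$ and $\sum_wh_n(w)p_n(w)=1$. So some $w_n\in W_n$ has $b_n(w_n)\ge\delta h_n(w_n)$, and (∗) holds.

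Conversely, assume (∗). For $j\le n$ and $v\in W_j$, let $\psi_j^n(v)$ be the number of paths from $v$ to $w_n$ passing successively through $W_j,\dots,W_n$, divided by $b_n(w_n)$. Then
$$\sum_{v\in W_0}\psi_0^n(v)=1,\qquad\sum_{v\in W_j}h_j(v)\psi_j^n(v)\le\frac1\delta .$$
Along a subsequence of $n$, all these numbers converge. The limits $\psi_j$ satisfy the same two relations, and also
$$\psi_j(v)=\sum_{w\in W_{j+1}}A(v,w)\psi_{j+1}(w)\qquad(v\in W_j).$$

Let $Z_j=\{x:x_n\in W_n\text{ for all }n\ge j\}$. Define a measure on $Z_j$ as follows: a path $\beta$ of length $n\ge j$ that lies in $W_i$ at each time $i\in[j,n]$ gets mass $\psi_n(r(\beta))$. These measures extend one another as $j$ increases. Their union is invariant and has mass between $1$ and $1/\delta$. Almost all of its ergodic components are clocked, by any function $t$ equal to $n$ on $W_n$. ∎

### Proof of Theorem D

**Part 1.** Let $\mu$ be an ergodic invariant probability measure. Since $\eta$ is bounded, we can scale it so that $\langle\eta,p_0\rangle=1$. Put $p_{-n}=A^np_0$. Then $\langle\eta,p_k\rangle=\theta^{-k}$ for all $k\in\mathbb Z$, so all these vectors are finite.

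Let $\mu_k$ be the invariant measure with vectors $(p_{k+n})_{n\ge0}$, and define probability measures
$$m_k=\theta^k\eta(x_0)\,\mu_k\qquad(k\in\mathbb Z).$$
Evaluating on cylinders and using $\eta A=\theta\eta$ gives $\sigma_*m_k=m_{k+1}$.

Suppose first that $S^d\mu$ is proportional to $\mu$ for some $d\ge1$. Then $m_d=m_0$, so $m_0$ is preserved by $\sigma^d$. By Poincaré recurrence, almost every path is recurrent. By Theorem A, $\mu$ is a normalized Perron measure.

Otherwise $\mu$ is a pulse. It is then not a Perron measure, so it is carried by escaping paths. Since $S$ is injective, the ergodic measures $\mu_k$, $k\ge0$, are pairwise nonproportional, and hence pairwise singular. Measures with singular images under $\sigma^N$ are themselves singular. So all the $m_k$, $k\in\mathbb Z$, are pairwise singular.

Choose $o$ with $p_0(o)>0$. Let $Y$ be the set of paths that start at $o$ and never return to it. The sets $\sigma^{-j}Y$, $j\ge0$, are disjoint. Hence for every $N$,
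$$\sum_{k\ge-N}m_k(Y)=\sum_{j\ge0}m_{-N}(\sigma^{-j}Y)\le1.$$
Almost every path starting at $o$ has a last visit to $o$, so $m_i(Y)>0$ for some $i\ge0$. The measure $\sum_{k\ne i}m_k|_Y$ is finite and singular to $m_i|_Y$.

For $k\in\mathbb Z$ and $v\in V$ put
$$q_k(v)=\theta^k\mu_k\{z:\ z_0=v,\ z_j\ne o\text{ for all }j\ge1\}.$$
For $y\in Y$, the identity $S^n\mu_k=\mu_{k+n}$ gives
$$m_k(Y\cap[y|n])=\eta(o)\,\theta^{-n}q_{k+n}(y_n).$$
Applying (1) to the two singular measures, we obtain
$$\frac{\sum_{k\ne i}q_{k+n}(y_n)}{q_{i+n}(y_n)}\longrightarrow0\qquad\text{for }m_i\text{-a.e. }y\in Y. \tag{5}$$

For each $v$, at most one integer $k$ satisfies $q_k(v)>\sum_{j\ne k}q_j(v)$. Let $t(v)$ be this integer, or $-1$ if there is none. By (5), $m_i$-a.e. $y\in Y$ has $t(y_n)=n+i$ for all large $n$.

Since $m_i=\sigma^i_*m_0$, the set $\{x:t(x_n)=n\text{ for all large }n\}$ has positive $\mu$-measure. It is invariant, and hence conull. So $\mu$ is clocked.

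**Parts 2 and 3** follow from part 1, Theorem A, the Lemma and ergodic decomposition.

**Part 4.** Put $Q=A^T/L$. If $C$ is distinguished, summing the equation $A\xi_C=\rho_C\xi_C$ gives $\rho_C=L$. So $\xi_C$ is a finite stationary measure for $Q$ that is positive at $o_C$. Hence $C$ is a positive recurrent class of $Q$.

Conversely, let $\xi$ be the stationary distribution of a positive recurrent class $C$ of $Q$. Then $A\xi=L\xi$, and $\mu_\xi$ is a probability measure preserved by $\sigma$. Almost every path starts in $C$ and returns infinitely often to its initial vertex. By Theorem A, almost every ergodic component is a normalized Perron measure of $C$. So $C$ is distinguished. ∎

### Proof of Corollary E

Every path is $2$-elastic, so Theorem C gives the existence criterion and excludes finite pulses.

A nonnegative summable eigenvector is bounded. It is strictly positive by irreducibility, and it is a left eigenvector by symmetry. So Theorem D applies, and every ergodic probability measure is a normalized Perron measure of the single class $V$. The period of that class is $2$ if the graph is bipartite, and $1$ otherwise.

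Finally, a positive eigenvector with eigenvalue $\lambda$ forces $\lambda^2\ge A^2(v,v)\ge h_1(v)$ for all $v$. This is impossible if $L=\infty$. ∎

## 6. Examples

### Example 1. Positive recurrence does not give uniqueness

For $M\in\{2,3,4\}$ let
$$A=\begin{pmatrix}M&4&&&\\1&1&4&&\\&1&1&4&\\&&\ddots&\ddots&\ddots\end{pmatrix},\qquad V=\{0,1,2,\dots\}.$$
This matrix is irreducible and aperiodic, and Theorem C applies with $d=1$.

For each $\lambda>0$ the equation $A\xi=\lambda\xi$ has exactly one solution with $\xi_0=1$, and every solution is a multiple of it. The characteristic equation is $4z^2-(\lambda-1)z+1=0$. For $\lambda<5$ its roots are not real, so $\xi$ changes sign. For $\lambda\ge5$ its roots satisfy $0<z_-\le\frac12\le z_+$, and
$$\xi_i=z_-^i+\kappa\sum_{j=0}^{i-1}z_+^jz_-^{i-1-j},\qquad\kappa=\frac{\lambda-M}{4}-z_- .$$

Thus $\xi\ge0$ exactly when $\kappa\ge0$, and then $\xi>0$. Since $\kappa$ increases with $\lambda$, this means $\lambda\ge\rho$, where $\rho=5$ for $M=2,3$ and $\rho=16/3$ for $M=4$. In that range, $\xi$ is summable exactly when $z_+<1$, that is, when $\lambda<6$.

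So **the ergodic invariant probability measures are parametrized by $\lambda\in[\rho,6)$, and each is positive on every cylinder.**

The generating function $\sum\lambda^{-|\gamma|}$ of first passages from $1$ to $0$ is the least positive solution of $\lambda z=1+z+4z^2$. It equals $z_-$ for $\lambda\ge5$ and is infinite otherwise. The first-return series at $0$ is therefore $f(\lambda)=(M+4z_-)/\lambda$. This gives three cases.

* For $M=2$, $f(5)<1$, and $A$ is transient.
* For $M=3$, $f(5)=1$ with infinite derivative, and $A$ is null recurrent.
* For $M=4$, $f(16/3)=1$ with finite derivative, and $A$ is positive recurrent. Its Perron eigenvector $(3^{-i})$ is summable.

The last case contradicts the uniqueness statement quoted in Section 1.2. That statement is phrased for Vershik maps, which makes no difference. Order the edges so that the minimal and maximal edges into $i$ both come from $\max(i-1,0)$. The sets of minimal and of maximal paths are then countably infinite and null. So a Borel Vershik map exists and preserves all these measures.

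### Example 2. Sharpness of (E1) and (E2)

Choose integers $a_n\ge1$, integers $1\le n_1<n_2<\cdots$, and integers $g_j\ge2$ with $g_j\to\infty$. Take vertices $v_0,v_1,\dots$, with two loops at $v_0$ and $a_n$ edges from $v_{n-1}$ to $v_n$.

At $v=v_{n_j}$ attach a cycle $v\to c_1\to\dots\to c_{g_j}\to v$ through new vertices, together with an edge $v\to c_2$. The two first-return loops at $v$ have lengths $g_j$ and $g_j+1$.

Put $\Pi_n=a_1\cdots a_n$, and define $R_k$ by the formal power series
$$\sum_kR_kz^k=\frac1{1-z}\prod_j\frac1{1-z^{g_j}-z^{g_j+1}}.$$

Consider a path of length $n$ ending at $v_n$ whose first vertex on the ray $(v_i)$ is $v_k$. It uses $n-k$ ray edges. Its other $k$ edges form an initial piece of a cycle, determined by its length, and complete loops at the vertices $v_{n_j}$. So there are at most $R_k\Pi_n/\Pi_k$ such paths. It follows that (∗) holds with $W_n=\{v_n\}$ whenever
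$$\sum_kR_k/\Pi_k<\infty. \tag{6}$$
By the Lemma, there is then an ergodic probability measure that is not of the form $\mu_\xi$.

*Condition (E1).* Let $g_j\to\infty$ arbitrarily slowly, and take $n_j=j$. Sufficiently large $a_n$ give (6). So, without a bound on the column sums, closed paths of bounded length cannot be replaced by closed paths of slowly growing length.

*Condition (E2).* Fix an integer $L\ge2$ and take
$$g_j=2+\lceil\log_L(j\log^2(j+2))\rceil.$$
Then $\sum_jL^{-g_j}<\infty$, and hence $\sum_kR_kL^{-k}<\infty$. The $R_k$ do not depend on the $n_j$, so we can choose $n_j$ with $\sum_{k\ge n_j}R_kL^{-k}\le4^{-j}$.

Put $a_n=L-1$ for $n\in\{n_j\}$, and $a_n=L$ otherwise. The largest column sum is $L$. Also $\Pi_k\ge2^{-j}L^k$ for $k<n_{j+1}$, so (6) holds.

Nevertheless, every path satisfies $\sum_nK^{-\ell^1_n(x)}=\infty$ for all $1<K<L$. On a recurrent path, $\ell_n^1$ is bounded along a subsequence. An escaping path visits $v_{n_j}$ for all large $j$. At such a visit $\ell_n^1\le g_j+1$, and $\sum_jK^{-g_j}=\infty$. So the threshold $L$ in (E2) cannot be lowered.

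### Example 3. Every ordinary Bratteli diagram occurs

Let $B$ be any Bratteli diagram with finite levels $U_0=\{o\},U_1,U_2,\dots$, viewed as a directed graph. Add a loop at $o$, a new chain $\cdots\to u_2\to u_1\to o$, and an edge from each vertex of $U_j$ to $u_j$ for $j\ge1$. The resulting matrix $A$ is irreducible and aperiodic.

An escaping path eventually stays in $B$. So it lies in one of the invariant sets
$$X^{(k)}=\{x:\ x_n\in U_{n-k}\text{ for all large }n\},\qquad k\in\mathbb Z.$$
For $j\ge1$, the vertices of $U_j$ receive edges only from $U_{j-1}$. Hence $X^{(k)}$ is the path space of $B$ with finitely many finite levels added or removed at the top. The escaping ergodic probability measures therefore correspond to pairs $(k,\nu)$, where $k\in\mathbb Z$ and $\nu$ is an ergodic invariant probability measure of $B$. All of them are clocked.

Suppose each $U_j$ is a single vertex. If it receives two edges from $U_{j-1}$, then $A$ has constant length $2$. So clocked measures do occur in Theorem D. If it receives $j+1$ edges, then $A^{2j+1}(o,o)\ge(j+1)!$. So an irreducible matrix with infinite Perron value can have invariant probability measures.

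### Example 4. Pulses need not be clocked

Take vertices $v_1,v_2,\dots$, with three edges from $v_j$ to $v_{j+1}$. At $v_j$ attach a cycle of length $2^j$ through new vertices, and double all its edges except the last. Here $L=4$.

Put $\xi(v_j)=3^{-j}$, and $\xi=3^{-j}/2$ on the other vertices of the $j$th cycle. Then $A\xi=2\xi$ and $\xi$ is summable. After normalization, $\mu_\xi$ is a Markov chain that enters the cycle with probability $1/2$ at each visit to $v_j$. So almost every path escapes and repeats infinitely many vertices. Some ergodic component $\nu$ has the same two properties, and is therefore neither a Perron measure nor clocked.

Fix $k$. Along an escaping path, the residue of $n-j$ modulo $2^k$, taken at the visits $x_n=v_j$, is eventually constant. This residue is a tail-invariant function, and $\sigma^d$ changes it by $-d$. Taking $2^k>d$ shows that $S^d\nu\perp\nu$. Thus $\nu$ is a pulse, and the hypothesis of Theorem D cannot be replaced by $L<\infty$.
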